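\documentclass[twoside,11pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Discussion}[Theorem]{Notation and Discussion}
\newtheorem{Facts}[Theorem]{Facts}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\aaa}{\underline{\alpha}}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\mono}{mono}
\DeclareMathOperator{\Mono}{Mono}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Cores of zero-dimensional monomial ideals via Cramer's rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 13B22; Secondary 13A30, 13H15}
\keywords{Cores, reductions, monomial ideals, minors}

\begin{abstract}
Polini, Ulrich and Vitulli proved that one obtains the core of a
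zero-dimensional monomial ideal by collecting the monomials in a single
general reduction. We give a short proof, valid over every infinite field.
Since all minimal reductions have the same colength, membership in the core is
a rank condition on one matrix of linear forms, and the theorem follows from
Cramer's rule.
\end{abstract}

\maketitle

\section{Introduction}

This note gives an elementary proof of a formula for the core of a monomial
ideal. Let $I$ be an ideal of a Noetherian ring. Following Northcott and Rees
\cite{NR}, one calls an ideal $L\subset I$ a \textit{reduction} of $I$ when
$I^{t+1}=LI^t$ for some $t\ge 0$. The elements common to all reductions form
the \textit{core} of $I$, denoted $\core(I)$.

The study of the core began with Rees and Sally \cite{RS}. For a
zero-dimensional ideal of a Cohen--Macaulay local ring, they showed that the
core contains the contraction of a generic reduction. Corso, Polini and Ulrich
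\cite[4.5 and 4.7]{CPU} proved that equality holds and that the core is an
intersection of finitely many general minimal reductions. Descriptions of the
core as a colon ideal, under restrictions on the ring or on its
characteristic, appear in \cite{HS, HyS, PU, HT}.

In the monomial case one general reduction is enough. Let
$R=k[x_1,\ldots,x_d]$ with $k$ an infinite field, and let $I$ be a
zero-dimensional monomial ideal. Write $n_i$ for the least exponent with
$x_i^{n_i}\in I$ and set $\aaa=x_1^{dn_1},\ldots,x_d^{dn_d}$. Let $K$ be
generated by $\aaa$ and $d$ general $k$-linear combinations of the minimal
monomial generators of $I$. Polini, Ulrich and Vitulli \cite[3.6]{PUV} proved
that
\[
\core(I)=\mono(K)=(\aaa):\Mono((\aaa):K).
\]
Here $\mono(H)$ is the ideal generated by the monomials lying in an ideal $H$,
and $\Mono(H)$ is the intersection of the monomial ideals containing $H$.

Their proof first shows that $\mono(K)$ is independent of the general ideal
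$K$, by specializing a generic link over a Cohen--Macaulay locus. It then
invokes the finite intersection theorem \cite[4.5]{CPU}, which rests on
multiplicity estimates for intersections of several reductions. Fouli,
Monta\~no, Polini and Ulrich \cite{FMPU} extended the first equality to
certain monomial ideals of positive dimension. They obtain the independence
from multihomogenization, Gr\"obner bases and generic freeness, and they too
rely on \cite[4.5]{CPU}.

We replace both steps by one argument in linear algebra. In the finite
dimensional algebra $A=R/(\aaa)$, the image of $K$ is the column space of a
specialization of a matrix $M(z)$ of linear forms. Because minimal reductions
have constant colength, the rank of $M(z)$ does not drop at any point that
defines a reduction. Now append an element $u$ to $M(z)$ as an extra column.
If the rank goes up, then $u$ lies outside the general $K$. If it does not,
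Cramer's rule yields polynomial identities that place $u$ in every reduction
(Proposition~\ref{criterion}). Only finitely many monomials need to be tested,
and the formula follows (Theorem~\ref{main}). No earlier result on cores is
assumed. We quote only the three classical statements in~\ref{facts}, which
are already needed to set up the ideal $K$ as a minimal reduction at the
origin or are textbook properties of multiplicity.

The use of minors in this subject is due to others. Trung \cite{T} described
minimal reductions by ranks of generic matrices, and in \cite[4.4]{T} he
produced elements of the core by specializing the generic coefficients to ring
elements. Closest to our argument is the work of Huneke and Trung
\cite[Section 1]{HT}. They compute the core of a standard graded algebra over
an algebraically closed field by augmenting generic matrices and stratifying
by rank, and they note that the answer simplifies when all minimal reductions
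have the same Hilbert function. Constancy of colength also enters in
\cite[4.2]{CPU}, and Proposition~\ref{criterion} is in substance a matrix form
of the contraction theorem of \cite{RS, CPU}. Our contribution is to run the
rank argument in the ungraded algebra $A$. There a single rank accounts for
all minimal reductions, homogeneous or not, and the formula for the core comes
out directly.

\section{Preliminaries}

In this section we fix notation and record the standard properties of
reductions and of monomial ideals that will be needed.

\begin{Discussion}\label{setting}
Let $k$ be an infinite field, $R=k[x_1,\ldots,x_d]$ with $d\ge1$, and
$\m=(x_1,\ldots,x_d)$. Let $I=(f_1,\ldots,f_s)$ be an $\m$-primary ideal. When
$I$ is monomial we take the $f_j$ to be its minimal monomial generators. Let
$n_i$ be least with $x_i^{n_i}\in I$, write
$\aaa=x_1^{dn_1},\ldots,x_d^{dn_d}$, and let $e$ be the Hilbert--Samuel
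multiplicity of $I_\m$. For a $d\times s$ matrix $a=(a_{ij})$ with entries in
$R$, set
\[
g_i(a)=\sum_{j=1}^s a_{ij}f_j,\qquad
J_a=(g_1(a),\ldots,g_d(a)),\qquad K_a=J_a+(\aaa).
\]
We call $a$ \textit{admissible} if $(J_a)_\m$ is a reduction of $I_\m$. We
write $a(0)\in k^{ds}$ for the matrix of constant terms of $a$. The letter
$\lambda$ always denotes a matrix with entries in $k$. A statement holds for
\textit{general} $\lambda$ if it holds on a nonempty Zariski open subset of
$k^{ds}$. The ideals $K_\lambda$ with $\lambda$ general are the
\textit{general locally minimal reductions} of \cite{PUV}.

Every reduction of $I$ has radical $\m$. Recall also that $\m$-primary ideals
are contracted from $R_\m$, so inclusions between them can be checked in
$R_\m$.
\end{Discussion}

\begin{Facts}\label{facts}
Let $H$ be an $\m$-primary ideal of $R$.
\begin{itemize}
\item[(i)] Any $d$ general $k$-linear combinations of a given set of
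generators of $H$ generate a reduction of $H_\m$ (\cite{NR}; see
\cite[Theorem 14.14]{M}).
\item[(ii)] If $Q$ is a reduction of $H_\m$ generated by $d$ elements, then
the length of $R_\m/Q$ equals the multiplicity of $H_\m$
\cite[Theorems 14.13 and 17.11]{M}.
\item[(iii)] Every such $Q$ contains $H_\m^d$, by the Brian\c{c}on--Skoda
theorem \cite[Theorem 1]{LS}.
\end{itemize}
In particular, a general $\lambda$ is admissible.
\end{Facts}

\begin{Lemma}\label{reductions}
In the setting of \ref{setting} the following hold.
\begin{itemize}
\item[(a)] If $a$ is admissible, then $K_a$ is a reduction of $I$ and
$\dim_k R/K_a=e$.
\item[(b)] If $a$ is admissible, then so is $a(0)$.
\item[(c)] $\core(I)$ is the intersection of the $K_a$ with $a$ admissible. In
particular it contains $\aaa$.
\end{itemize}
\end{Lemma}

\begin{proof}
Let $a$ be admissible. Since $(\aaa)\subset I^d$, Fact (iii) gives
$(K_a)_\m=(J_a)_\m$. As $K_a\subset I$ is $\m$-primary, it is a reduction of
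$I$, and its colength is $e$ by Fact (ii). This proves (a). Part (b) follows
from Nakayama's lemma, because $J_a+\m I=J_{a(0)}+\m I$.

For (c), let $L$ be any reduction of $I$. By Fact (i), some $d$ elements of
$L$ generate a reduction of $L_\m$, hence of $I_\m$. These elements lie in
$I$, so they are $g_1(a),\ldots,g_d(a)$ for an admissible matrix $a$ over $R$.
Then $(K_a)_\m=(J_a)_\m\subset L_\m$, and therefore $K_a\subset L$. Together
with (a) this gives (c).
\end{proof}

The next two observations are known; see \cite[5.1]{CPU} and
\cite[3.2]{PUV}. We include the usual proofs.

\begin{Lemma}\label{monomial}
In the setting of \ref{setting} the following hold.
\begin{itemize}
\item[(a)] If $I$ is a monomial ideal, then so is $\core(I)$.
\item[(b)] $\mono(K)=(\aaa):\Mono((\aaa):K)$ for every ideal $K$ containing
$\aaa$.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) Rescaling the variables by elements of $k^*$ preserves $I$, so it permutes
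the reductions of $I$ and preserves $\core(I)$. Since $k$ is infinite,
distinct monomials have distinct characters under $(k^*)^d$. Hence every
invariant subspace of $R$ is spanned by monomials.

(b) Put $K'=(\aaa):K$. Then $K=(\aaa):K'$, since every ideal of the Artinian
Gorenstein ring $R/(\aaa)$ is its own double annihilator. For a monomial $u$
the ideal $(\aaa):u$ is monomial, and so
\[
u\in K\iff K'\subset(\aaa):u\iff\Mono(K')\subset(\aaa):u
\iff u\in(\aaa):\Mono(K').
\]
Thus the two monomial ideals in (b) contain the same monomials.
\end{proof}

\section{A rank criterion}

In this section we decide membership in the core by comparing the ranks of two
matrices, and we deduce the formula for monomial ideals.

\begin{Discussion}\label{matrix}
Keep the setting of \ref{setting}. Let $w_1,\ldots,w_N$ be the monomials
outside $(\aaa)$; they form a $k$-basis of the local ring $A=R/(\aaa)$. Set
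$r=N-e$. Let $z=(z_{ij})$ be a $d\times s$ matrix of variables and put
$g_i(z)=\sum_j z_{ij}f_j\in A[z]$. Using the basis $w_1,\ldots,w_N$, we regard
elements of $A[z]$ as column vectors over $k[z]$. Let $M(z)$ be the
$N\times dN$ matrix whose columns are the products $w_\ell\, g_i(z)$.

For $\lambda\in k^{ds}$, the columns of $M(\lambda)$ span $K_\lambda/(\aaa)$
over $k$. Hence Lemma~\ref{reductions}(a) gives
\begin{equation}\label{constant}
\rank M(\lambda)=r\qquad\text{for every admissible }\lambda\in k^{ds}.
\end{equation}
The minors of $M(z)$ of size $r+1$ therefore vanish at general $\lambda$, so
they are zero. It follows that $M(z)$ has rank $r$ over $k(z)$. For $u\in R$,
let $M_u(z)$ be the matrix $M(z)$ with the image of $u$ in $A$ appended as a
further column. Its rank over $k(z)$ is $r$ or $r+1$. By convention the minor
of size $0$ is $1$.
\end{Discussion}

\begin{Proposition}\label{criterion}
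With the notation of \ref{matrix}, let $u\in R$.
\begin{itemize}
\item[(a)] If $\rank M_u(z)=r$, then $u\in\core(I)$.
\item[(b)] If $\rank M_u(z)=r+1$, then $u\notin K_\lambda$ for general
$\lambda$. In particular $u\notin\core(I)$.
\end{itemize}
\end{Proposition}

\begin{proof}
(a) By Lemma~\ref{reductions}(c) we must show that $u\in K_a$ for every
admissible matrix $a$ over $R$. Lemma~\ref{reductions}(b) and
(\ref{constant}) provide an $r\times r$ minor $\Delta(z)$ of $M(z)$ with
$\Delta(a(0))\ne0$. The columns $v_1,\ldots,v_r$ of $M(z)$ that enter this
minor are linearly independent over $k(z)$. As $M_u(z)$ has rank $r$, we can
write $u=\sum c_\ell v_\ell$ with $c_\ell\in k(z)$. Cramer's rule, applied to
the $r$ rows that enter the minor, shows that $\Delta(z)c_\ell\in k[z]$. Hence
\[
\Delta(z)\,u\in(g_1(z),\ldots,g_d(z))\,A[z].
\]
Apply the $A$-algebra map $A[z]\to A$ that sends $z_{ij}$ to the image of
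$a_{ij}$. It gives $\Delta(a)\,u\in K_a/(\aaa)$. Modulo $\m$ the element
$\Delta(a)$ equals $\Delta(a(0))\neq 0$, so it is a unit of $A$. Thus
$u\in K_a$.

(b) Let $h(z)$ be a nonzero minor of $M_u(z)$ of size $r+1$. A general
$\lambda$ is admissible and satisfies $h(\lambda)\ne0$. For such $\lambda$ we
have $\rank M_u(\lambda)>r=\rank M(\lambda)$, which means that $u$ is not in
the reduction $K_\lambda$.
\end{proof}

The main theorem is now within reach.

\begin{Theorem}[Polini--Ulrich--Vitulli]\label{main}
Let $I$ be an $\m$-primary monomial ideal in a polynomial ring over an
infinite field of any characteristic. With the notation of \ref{setting}, let
$K=K_\lambda$ for general $\lambda$. Then
\[
\core(I)=\mono(K)=(\aaa):\Mono((\aaa):K).
\]
\end{Theorem}

\begin{proof}
Only finitely many monomials lie outside $\core(I)$, since
$(\aaa)\subset\core(I)$. By Proposition~\ref{criterion}, each of them lies
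outside $K_\lambda$ for general $\lambda$. Intersecting finitely many nonempty
open sets, we see that for general $\lambda$ the ideal $K$ is a reduction of
$I$ containing none of these monomials. Therefore
\[
\mono(K)\subset\core(I)\subset K.
\]
As $\core(I)$ is monomial by Lemma~\ref{monomial}(a), it equals $\mono(K)$.
The second equality is Lemma~\ref{monomial}(b).
\end{proof}

\begin{Remark}
The proof shows which $\lambda$ may be used. An admissible $\lambda$ satisfies
$\core(I)=\mono(K_\lambda)$ if and only if
$\rank M_{w_\ell}(\lambda)=\rank M_{w_\ell}(z)$ for $1\le\ell\le N$.
\end{Remark}

\begin{Remark}
When $I$ is monomial, each entry of $M_{w_\ell}(z)$ is $0$, $1$, or one of the
variables, in a pattern that does not depend on $k$. By
Proposition~\ref{criterion}, the set of monomials in $\core(I)$ thus depends
on $k$ only through its characteristic, and in all but finitely many
characteristics it is the same as in characteristic zero. Exceptional
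characteristics do occur \cite[3.9]{PUV}.
\end{Remark}

We end with a small case in which the open condition on $\lambda$ is easy to
see, and which shows that admissibility alone is not sufficient.

\begin{Example}
Let $I=(x^2,xy,y^2)\subset k[x,y]$. For admissible $\lambda$, the ideal
$K_\lambda=J_\lambda$ is generated by two coprime quadrics, so it contains
$\m^3$. It contains the $j$th generator of $I$ exactly when the $2\times2$
minor of $\lambda$ omitting column $j$ vanishes. Hence $\mono(K_\lambda)=\m^3$
if and only if all three minors are nonzero, and Theorem~\ref{main} gives
$\core(I)=\m^3$. On the other hand, the reduction $(x^2,y^2)$ is itself a
monomial ideal, strictly larger than the core.
\end{Example}

\begin{thebibliography}{99}

\bibitem{CPU} A. Corso, C. Polini and B. Ulrich, The structure of the core of
ideals, Math. Ann. \textbf{321} (2001), 89--105.

\bibitem{FMPU} L. Fouli, J. Monta\~no, C. Polini and B. Ulrich, The core of
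monomial ideals, arXiv:2303.10486.

\bibitem{HS} C. Huneke and I. Swanson, Cores of ideals in 2-dimensional
regular local rings, Michigan Math. J. \textbf{42} (1995), 193--208.

\bibitem{HT} C. Huneke and N. V. Trung, On the core of ideals, Compos. Math.
\textbf{141} (2005), 1--18.

\bibitem{HyS} E. Hyry and K. E. Smith, On a non-vanishing conjecture of
Kawamata and the core of an ideal, Amer. J. Math. \textbf{125} (2003),
1349--1410.

\bibitem{LS} J. Lipman and A. Sathaye, Jacobian ideals and a theorem of
Brian\c{c}on--Skoda, Michigan Math. J. \textbf{28} (1981), 199--222.

\bibitem{M} H. Matsumura, \textit{Commutative Ring Theory}, Cambridge
University Press, Cambridge, 1986.

\bibitem{NR} D. G. Northcott and D. Rees, Reductions of ideals in local rings,
Proc. Cambridge Philos. Soc. \textbf{50} (1954), 145--158.

\bibitem{PU} C. Polini and B. Ulrich, A formula for the core of an ideal,
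Math. Ann. \textbf{331} (2005), 487--503.

\bibitem{PUV} C. Polini, B. Ulrich and M. A. Vitulli, The core of
zero-dimensional monomial ideals, Adv. Math. \textbf{211} (2007), 72--93.

\bibitem{RS} D. Rees and J. D. Sally, General elements and joint reductions,
Michigan Math. J. \textbf{35} (1988), 241--254.

\bibitem{T} N. V. Trung, Constructive characterization of the reduction
numbers, Compositio Math. \textbf{137} (2003), 99--113.

\end{thebibliography}

\end{document}
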